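\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DY}{\mathcal{D}Y(\mathfrak{sl}_2)}
\newcommand{\ep}{\varepsilon}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\ct}[2]{\langle #1,\,#2\rangle}

\title{A Short Proof of the Free Field Representation\\
of the Level-$k$ Yangian Double $\DY_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Konno's three-boson currents represent the Yangian
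double $\DY$ at level $k$. Each summand of the current $f$ is a Cartan current
divided by a summand of $e$. As a result, all the relations involving $f$
follow by division from four elementary contractions among $e$ and $h^\pm$.
\end{abstract}

\section{Introduction}

The centrally extended Yangian double and its level-one representations are
due to Iohara and Kohno \cite{IK} and to Khoroshkin \cite{Kho}. Konno
\cite[Theorem 3.1]{Kon} realized the Drinfeld currents of $\DY$ at level
$k\neq0,-2$ by three free bosons. His formulas deform those of Wakimoto
\cite{Wak}. They are the rational counterpart of the representations of
$U_q(\widehat{\mathfrak{sl}}_2)$ found in \cite{Shi,Mat,ABG}.

The proofs known to us compute operator products term by term. Konno obtains
his theorem by a direct calculation, which he does not print. Awata, Odake and
Shiraishi \cite{AOS} carry out such a calculation for
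$U_q(\widehat{\mathfrak{sl}}_N)$, and Hou, Zhao and Ding \cite{HZD} refer to it
for the Yangian double of $\mathfrak{sl}_N$. For $\mathfrak{sl}_2$ the currents
$e$ and $f$ are differences of two exponentials $E_\pm$ and $F_\pm$, and the
Cartan currents $h^\pm$ are single exponentials. This leaves twenty-five
ordered pairs to contract, boson by boson. The sixteen pairs that involve $f$
are the laborious ones. There the $k$-dependent zeros and poles produced by
different bosons must be seen to cancel.

In this letter we remove that part of the calculation. Up to a shift of the
argument,
\[
F_\pm=\no{h^\pm/E_\pm}\,.
\]
Now $h^\pm$ and $E_\pm$ obey the same exchange relation with $e$. Their
quotient therefore commutes with $E_+$ and $E_-$ away from poles, and this
turns the $ff$ relation into the $hf$ relation. The latter is the $hh$
relation divided by the $he$ relation. One more division gives $[e,f]$. The
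explicit form of $f$ is used only to check the displayed identity.

The identity itself is implicit in any direct verification, where it appears
at the last step to identify the residues of $e(u)f(v)$; compare
\cite[(3.10)]{AOS}. Feigin, Jimbo and Mukhin \cite{FJM} use similar linear
identities among exponents to cancel residues against screening currents. The
calculus of contractions is standard. Our contribution is to take the identity
as the starting point and to derive the relations for $f$ from it. We have not
found this argument in the literature.

Section 2 lists the relations. Section 3 introduces the currents and states
the theorem, and Section 4 proves it. In Section 5 the same division gives the
deformed Wakimoto modules. Section 6 contains closing comments.

\section{Central extension of the Yangian double}

Throughout, we put
\[
x=u-v,\qquad g(x)=\frac{x+\hbar}{x-\hbar}=\frac1{g(-x)},\qquad
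\delta(u,v)=\sum_{n\in\Z}u^nv^{-n-1}.
\]

\begin{definition}[\cite{IK,Kho}]
The algebra $\DY$ over $\C[[\hbar]]$ has as generators a central element $c$,
an element $d$, and the modes of
\[
e(u)=\sum_{m\in\Z}e_mu^{-m-1},\qquad f(u)=\sum_{m\in\Z}f_mu^{-m-1},
\]
\[
h^+(u)=1+\hbar\sum_{m\ge0}h_mu^{-m-1},\qquad
h^-(u)=1-\hbar\sum_{m<0}h_mu^{-m-1}.
\]
The relations are
\begin{gather}
[d,a(u)]=\frac{d}{du}a(u)\qquad(a=e,f,h^\pm),\label{r:d}\\
e(u)e(v)=g(x)\,e(v)e(u),\qquad h^\pm(u)e(v)=g(x)\,e(v)h^\pm(u),\label{r:e}\\
[h^\pm(u),h^\pm(v)]=0,\qquad
h^+(u)h^-(v)=\frac{g(x)}{g(x-c\hbar)}\,h^-(v)h^+(u),\label{r:hh}\\
h^+(u)f(v)=\frac{1}{g(x-c\hbar)}\,f(v)h^+(u),\qquad
h^-(u)f(v)=\frac1{g(x)}\,f(v)h^-(u),\label{r:hf}\\
f(u)f(v)=\frac1{g(x)}\,f(v)f(u),\label{r:ff}\\
[e(u),f(v)]=\frac1\hbar\bigl(\delta(u,v+c\hbar)\,h^+(u)
-\delta(u,v)\,h^-(v)\bigr).\label{r:ef}
\end{gather}
\end{definition}

\section{Free bosons}

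Fix $k\in\C$ with $k\ne-2$. We use three mutually commuting bosons
$X=\Phi,\phi,\chi$, with
\[
[a_{X,m},a_{X,n}]=\kappa_X\,m\,\delta_{m+n,0},\qquad
[a_{X,n},a_X]=\kappa_X\,\delta_{n,0},\qquad
(\kappa_\Phi,\kappa_\phi,\kappa_\chi)=\bigl(\tfrac{k+2}2,\,-1,\,1\bigr).
\]
We also write $\partial_X=a_{X,0}$. For $l,s,t\in\C$, let $\F_{l,s,t}$ be the
Fock space of polynomials in the $a_{X,-n}$ $(n>0)$ on which
$(\partial_\Phi,\partial_\phi,\partial_\chi)=(l/2,-s,t)$. The creation and
annihilation parts of a boson are
\[
X_-(u)=a_X+\sum_{n>0}\frac{a_{X,-n}}n\,u^n,\qquad
X_+(u)=\partial_X\log u-\sum_{n>0}\frac{a_{X,n}}n\,u^{-n}.
\]
They satisfy
\begin{equation}\label{log}
[X_+(u-a\hbar),X_-(v-b\hbar)]=\kappa_X\log\bigl(x+(b-a)\hbar\bigr),
\qquad |u|\gg|v|.
\end{equation}
Inside an operator with argument $u$ we abbreviate
$X_\pm[a]=X_\pm(u-a\hbar)$ and $X[a]=X_-[a]+X_+[a]$. Shifts are expanded in
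powers of $\hbar$. Normal ordering places each $X_-$ to the left of each
$X_+$.

\begin{definition}[\cite{Kon}]\label{def:cur}
Set
\[
e(u)=\frac{E_-(u)-E_+(u)}\hbar,\qquad f(u)=\frac{F_+(u)-F_-(u)}\hbar,\qquad
d=\sum_X\frac1{\kappa_X}\sum_{n\ge0}a_{X,-n-1}\,a_{X,n},
\]
and
\begin{align*}
E_+(u)&=\no{\exp\bigl\{-\chi[k+1]-\phi_-[k+1]-\phi_+[k+2]\bigr\}},\\
E_-(u)&=\no{\exp\bigl\{-\chi[k+2]-\phi_-[k+1]-\phi_+[k+2]\bigr\}},\\
h^+(u)&=\exp\bigl\{\Phi_+[k]-\Phi_+[k+2]+\phi_+[k]-\phi_+[k+2]\bigr\},\\
h^-(u)&=\exp\bigl\{\tfrac2{k+2}(\Phi_-[k+3]-\Phi_-[1])
        +\phi_-[k+3]-\phi_-[k+1]\bigr\},\\
F_+(u)&=\no{\exp\bigl\{\Phi_+[0]-\Phi_+[2]
        +\phi_-[1]+\phi_+[0]+\chi[1]\bigr\}},\\
F_-(u)&=\no{\exp\bigl\{\tfrac2{k+2}(\Phi_-[k+3]-\Phi_-[1])
        +\phi_-[k+3]+\phi_+[k+2]+\chi[k+2]\bigr\}}.
\end{align*}
\end{definition}

This is Definition 3.1 of \cite{Kon}, whose $X(u;A,B)$ is our
$X_-[-A]+X_+[-B]$. Since $E_+\equiv E_-$ and $F_+\equiv F_-$ modulo $\hbar$,
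the currents act on $W[[\hbar]]$, where $W=\bigoplus_{n\in\Z}\F_{l,s+n,t+n}$.

We recall the calculus of contractions. By an \emph{exponential} we mean an
operator $A=e^{A_-}e^{A_+}$, where $A_\pm$ is a finite linear combination of
the $X_\pm[a]$. Normally ordered products and quotients of exponentials are
formed by adding and subtracting exponents. The commutator \eqref{log} is a
scalar, so
\begin{equation}\label{wick}
A(u)B(v)=\ct{A(u)}{B(v)}\,\no{A(u)B(v)},\qquad
\ct{A(u)}{B(v)}=e^{[A_+(u),B_-(v)]}.
\end{equation}
All the contractions we meet are rational functions of $x$, expanded in
\eqref{wick} for $|u|\gg|v|$. A matrix element of $\no{A(u)B(v)}$ is a finite
sum of products of powers of the $u-a\hbar$ and $v-b\hbar$. Thus \eqref{wick}
gives the analytic continuation of $A(u)B(v)$, and the contraction carries all
its poles in $x$. Define the \emph{exchange factor} as the rational function
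\[
R(A(u),B(v))=\frac{\ct{A(u)}{B(v)}}{\ct{B(v)}{A(u)}}=\frac1{R(B(v),A(u))}.
\]
Three facts follow from \eqref{wick}.
\begin{enumerate}
\item[(a)] Both $\ct\cdot\cdot$ and $R$ are multiplicative in each argument
with respect to normally ordered products and quotients.
\item[(b)] By analytic continuation, $A(u)B(v)=R(A(u),B(v))\,B(v)A(u)$.
\item[(c)] If $R(A(u),B(v))=1$ and $\ct{A(u)}{B(v)}=1+\beta/(x-\gamma\hbar)$,
then
\[
[A(u),B(v)]=\beta\,\delta(u,v+\gamma\hbar)\,\no{A(u)B(v)}.
\]
\end{enumerate}
Fact (c) holds because $\delta(u,v)$ is the difference of the two expansions
of $1/(u-v)$.

\begin{proposition}\label{prop:d}
Every exponential satisfies $[d,A(u)]=\frac{d}{du}A(u)$.
\end{proposition}

\begin{proof}
We have $[d,a_X]=a_{X,-1}$ and $[d,a_{X,n}]=-n\,a_{X,n-1}$ for $n\in\Z$. Hence
$[d,A_\pm]=\frac d{du}A_\pm$, and this derivative commutes with $A_\pm$.
\end{proof}

\begin{theorem}[Konno]\label{thm}
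For all $l,s,t$, the operators of Definition \ref{def:cur} satisfy
\eqref{r:d}--\eqref{r:ef} with $c=k$ on $\F_{l,s,t}$, by analytic
continuation.
\end{theorem}

\begin{remark}
On $\F_{l,s,t}$ the powers of $u$ in $E_\pm(u)$ lie in $s-t+\Z$, and those in
$F_\pm(u)$ lie in $t-s+\Z$. If $s-t\notin\Z$, the function $\delta(u,v)$ in
\eqref{r:ef} must therefore be read as $(u/v)^{s-t}\delta(u,v)$. This records
the same pole with the same residue. With this reading we prove \eqref{r:ef}
as an identity of formal series.
\end{remark}

\section{Elimination of the current $f$}

Let $\ep,\ep'$ be signs, identified with $\pm1$. Put $k_+=k$, $k_-=0$, and
write $u_\ep=u+k_\ep\hbar$, $v_\ep=v+k_\ep\hbar$.

\begin{lemma}\label{lem:quot}
$F_\ep(u)=\no{h^\ep(u_\ep)/E_\ep(u_\ep)}$.
\end{lemma}

\begin{proof}
Subtract the exponent of $E_\ep(u)$ from that of $h^\ep(u)$. For $\ep=-$ the
result is the exponent of $F_-(u)$. For $\ep=+$ it is
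$\Phi_+[k]-\Phi_+[k+2]+\phi_-[k+1]+\phi_+[k]+\chi[k+1]$, and passing from $u$
to $u_+$ lowers each bracket by $k$.
\end{proof}

\begin{lemma}\label{lem:four}
We have $\ct{h^-(u)}{\cdot\,}=\ct{\,\cdot}{h^+(v)}=1$, and
\begin{gather*}
\ct{E_\ep(u)}{E_{\ep'}(v)}=\frac{x+\frac12(\ep-\ep')\hbar}{x-\hbar},\qquad
\ct{h^+(u)}{E_\ep(v)}=\ct{E_\ep(u)}{h^-(v)}=g(x),\\
\ct{h^+(u)}{h^-(v)}=\frac{g(x)}{g(x-k\hbar)}.
\end{gather*}
\end{lemma}

\begin{proof}
The current $h^-$ has no annihilation part and $h^+$ has no creation part. The
rest is read off from \eqref{log}. In the first formula $\chi$ gives the
numerator and $\phi$ the denominator. In the next two only $\phi$ contributes,
and it gives $(x+\hbar)/(x-\hbar)$. For the last, $X_+[k]-X_+[k+2]$ against
$X_-[b]$ gives $g(x+(b-k-1)\hbar)^{\kappa_X}$. So $\Phi$ contributes
$g(x+2\hbar)/g(x-k\hbar)$ and $\phi$ contributes $g(x)/g(x+2\hbar)$.
\end{proof}

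The bosons play no further part in the proof.

\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{prop:d} gives \eqref{r:d}. By Lemma \ref{lem:four},
\begin{gather}
R(E_\ep(u),E_{\ep'}(v))=R(h^\ep(u),E_{\ep'}(v))=g(x),\label{R1}\\
R(h^\ep(u),h^{\ep'}(v))=\frac{g(x)}{g(x-(k_\ep-k_{\ep'})\hbar)}.\label{R2}
\end{gather}
By (b), these give \eqref{r:e} and \eqref{r:hh}.

Now apply Lemma \ref{lem:quot} and (a). The two exchange factors in
\eqref{R1} are equal, so
\begin{equation}\label{R3}
R(F_\ep(u),E_{\ep'}(v))=1.
\end{equation}
Dividing \eqref{R2} by \eqref{R1}, both taken at $(u,v_{\ep'})$, we get
\begin{equation}\label{R4}
R(h^\ep(u),F_{\ep'}(v))=\frac1{g(u-v_{\ep'}-(k_\ep-k_{\ep'})\hbar)}
=\frac1{g(x-k_\ep\hbar)}.
\end{equation}
By \eqref{R3}, the denominator of $F_\ep$ does not affect its exchange with
$F_{\ep'}$. Therefore
\begin{equation}\label{R5}
R(F_\ep(u),F_{\ep'}(v))=R(h^\ep(u_\ep),F_{\ep'}(v))=\frac1{g(x)}.
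\end{equation}
The factor \eqref{R4} does not depend on $\ep'$, and \eqref{R5} depends on
neither sign. By (b), they give \eqref{r:hf} and \eqref{r:ff}.

It remains to prove \eqref{r:ef}. Put $y=u-v_{\ep'}$. Lemma \ref{lem:four}
gives $\ct{E_\ep(u)}{h^{\ep'}(v_{\ep'})}=(y-\ep'\hbar)/(y-\hbar)$. Dividing by
$\ct{E_\ep(u)}{E_{\ep'}(v_{\ep'})}$, we find
\begin{equation}\label{EF}
\ct{E_\ep(u)}{F_{\ep'}(v)}=\frac{y-\ep'\hbar}{y+\frac12(\ep-\ep')\hbar}
=\begin{cases}1,&\ep'=-\ep,\\ 1-\ep\hbar/y,&\ep'=\ep.\end{cases}
\end{equation}
At $y=0$, Lemma \ref{lem:quot} says that $\no{E_\ep(u)F_\ep(v)}=h^\ep(u)$. So
\eqref{R3} and (c) yield
\[
[E_\ep(u),F_{-\ep}(v)]=0,\qquad
[E_\ep(u),F_\ep(v)]=-\ep\hbar\,\delta(u,v_\ep)\,h^\ep(u).
\]
(The factor $(u/v_\ep)^{s-t}$ of the normally ordered product goes into
$\delta$, as in the Remark.) Hence
\[
[e(u),f(v)]=-\frac1{\hbar^2}\sum_\ep[E_\ep(u),F_\ep(v)]
=\frac1\hbar\bigl(\delta(u,v+k\hbar)\,h^+(u)-\delta(u,v)\,h^-(u)\bigr).
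\]
Since $\delta(u,v)h^-(u)=\delta(u,v)h^-(v)$, this is \eqref{r:ef}.
\end{proof}

The theorem is proved. One more division removes the need for analytic
continuation.

\begin{corollary}\label{cor:formal}
The relations hold as identities of formal series on $W[[\hbar]]$ in the
following form. The factor in a relation beginning with $h^+(u)$ is expanded
for $|u|\gg|v|$, the factor in one beginning with $h^-(u)$ is expanded for
$|v|\gg|u|$, and
\[
(x-\hbar)\,e(u)e(v)=(x+\hbar)\,e(v)e(u),\qquad
(x+\hbar)\,f(u)f(v)=(x-\hbar)\,f(v)f(u).
\]
\end{corollary}

\begin{proof}
The products $B(v)h^+(u)$ and $h^-(u)B(v)$ are already normally ordered, so
\eqref{wick} gives the first two claims. For the last two it is enough that
$(x-\hbar)\ct{E_\ep}{E_{\ep'}}$ and $(x+\hbar)\ct{F_\ep}{F_{\ep'}}$ be
polynomials. Indeed, by \eqref{R1} and \eqref{R5}, corresponding terms on the
two sides are then the same polynomial times the same normally ordered
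product. For $E$ this is in Lemma \ref{lem:four}. For $F$, write
\[
\ct{F_\ep(u)}{F_{\ep'}(v)}
=\frac{\ct{h^\ep(u_\ep)}{F_{\ep'}(v)}}{\ct{E_\ep(u_\ep)}{F_{\ep'}(v)}}.
\]
The numerator is $1$ for $\ep=-$, and is $1/g(x)$ for $\ep=+$ by \eqref{R4}.
In both cases it equals $(x-\ep\hbar)/(x+\hbar)$. By \eqref{EF} the
denominator is $1$ or $(x-\ep\hbar)/x$. So the only possible pole is a simple
one at $x=-\hbar$.
\end{proof}

\section{Deformed Wakimoto modules}

Take $W=\bigoplus_{s\in\Z}\F_{l,s,s}$, on which the currents involve only
integer powers of $u$. Let $\eta(v)=\no{\exp\chi[k+2]}$, and let $\eta_0$ be
its coefficient of $v^{-1}$. The deformed Wakimoto module of \cite{Kon} is the
kernel of $\eta_0$ on $W[[\hbar]]$.

\begin{proposition}
The operator $\eta_0$ commutes with $d$ and $h^\pm(u)$, and anticommutes with
$e(u)$ and $f(u)$. Its kernel is therefore a submodule.
\end{proposition}

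\begin{proof}
The commutator $[d,\eta(v)]$ is a derivative and has no residue. The currents
$h^\pm$ do not contain $\chi$. By \eqref{log},
\[
\ct{E_\ep(u)}{\eta(v)}=-\ct{\eta(v)}{E_\ep(u)}=\frac1{x+\frac12(1+\ep)\hbar}.
\]
At this pole $\chi$ cancels from the normally ordered product. Thus
\[
E_\ep(u)\eta_0+\eta_0E_\ep(u)=\no{\exp\{-\phi_-[k+1]-\phi_+[k+2]\}}.
\]
The right side is independent of $\ep$, so $\eta_0$ anticommutes with $e(u)$.
By Lemma \ref{lem:quot}, the contractions of $F_\ep$ with $\eta$ are the
reciprocals of those displayed above, taken at $u_\ep$. They are polynomials
of opposite sign, so $F_\ep(u)$ anticommutes with $\eta(v)$.
\end{proof}

\section{Discussion}

The relations \eqref{r:e}--\eqref{r:ef} were derived from Lemmas
\ref{lem:quot} and \ref{lem:four} alone. Consequently any exponentials $E_\pm$
and $h^\pm$ with the contractions of Lemma \ref{lem:four} satisfy them, once
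$f$ is defined by Lemma \ref{lem:quot}. The boson $\Phi$ serves only to adjust
the single contraction $\ct{h^+}{h^-}$. This agrees with the freedom in its
choice noted in \cite[Remark 2]{HZD}. The condition $k\neq0$ of \cite{Kon} was
not needed.

We have not treated the screening currents or the intertwining operators that
are also constructed in \cite{Kon}. It would be interesting to know whether a
similar elimination shortens the calculation of \cite{AOS} in higher rank.

\end{document}
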